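\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\Co}{\mathcal C^\infty_0}
\newcommand{\WP}{\mathrm{WP}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[The Weil-Petersson Laplacian]{A short proof of essential self-adjointness and the Weyl law for the Weil-Petersson Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ji, Mazzeo, M\"uller and Vasy proved that the scalar Laplacian of the Weil-Petersson metric on the Riemann moduli space is essentially self-adjoint, has discrete spectrum and obeys the Weyl law. We give a short proof which uses the metric only up to bounded factors. Essential self-adjointness follows, by one integration by parts, from the fact that the $\ep$-neighbourhood of the compactification divisor has volume $O(\ep^4)$. Discreteness and the Weyl law follow from an elementary weighted Poincar\'e inequality on boxes.
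\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the scalar Laplacian $\Delta=\nabla^*\nabla$ of the Weil-Petersson metric $g_{\WP}$ on $\M_\gamma$, the moduli space of compact Riemann surfaces of genus $\gamma>1$. The metric is incomplete, with cusp-edge singularities along the crossing divisors of the Deligne-Mumford compactification $\Mb_\gamma$. Our purpose is to give a simple proof of the following theorem of Ji, Mazzeo, M\"uller and Vasy \cite{JMMV}.

\begin{thm}\label{main}
The Laplacian of $(\M_\gamma,g_{\WP})$ is essentially self-adjoint on $\Co(\M_\gamma)$. Its closure has discrete spectrum, and the number $N(\lambda)$ of eigenvalues below $\lambda$ satisfies
\[
N(\lambda)=\frac{\omega_n}{(2\pi)^n}\Vol_{\WP}(\M_\gamma)\,\lambda^{n/2}+o(\lambda^{n/2}),\qquad \lambda\to\infty,
\]
where $n=6\gamma-6$ and $\omega_n$ is the volume of the Euclidean unit $n$-ball.
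\end{thm}

\begin{rem}
The space $\M_\gamma$ is an orbifold. As in \cite{JMMV}, a function is smooth if its lifts to the orbifold charts are smooth, and $\Co$ denotes the smooth functions of compact support. We take all orbifolds to be effective, so in genus two we divide out the hyperelliptic involution, which acts trivially. The regular points of an orbifold $\M$ then form a manifold $\M_{\reg}$, open and of full measure in $\M$, and volume means the Riemannian volume of this manifold.
\end{rem}

The main difficulty is that the problem is critical. Transversally to a divisor the volume grows as it does around a point of $\RR^4$, and four is the lowest dimension in which a point can be removed without destroying essential self-adjointness \cite{CdV}. The proof in \cite{JMMV} improves the decay of elements of the maximal domain step by step, using Hardy inequalities with sharp constants and interpolation in weighted spaces, with a separate argument at the critical weight. It requires the leading term of the metric, a rate of decay for the remainder, and either the K\"ahler condition or bounds on derivatives of the metric.

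Several other methods are now available for related problems. Gell-Redman and Swoboda \cite{GS} construct the heat kernel, also on forms, for cusp edges without crossings. Nenciu and Nenciu \cite{NN} and Prandi, Rizzi and Seri \cite{PRS} combine Hardy inequalities with Agmon estimates. The criterion in \cite{PRS} covers the critical model cusp, but assumes that the distance to the metric boundary is $\mathcal C^2$, which already fails for the model of a crossing. Hinz, Masamune and Suzuki \cite{HMS} obtain the threshold of codimension four for closed sets removed from a complete manifold, and from certain metric measure spaces; see also \cite{BLV}. The volume of tubes around the metric boundary was used by Masamune \cite{Msm} to study the Laplacian on Gaffney's larger domain, where the threshold is codimension two.

We show that a bound $O(\ep^4)$ on the volume of these tubes is by itself enough for essential self-adjointness on $\Co$ (Theorem~\ref{esa}). We know of no earlier statement of this criterion. Its proof is the cutoff argument of Yau \cite{Yau} and Strichartz \cite{Str} for complete manifolds, with one change: the equation $\Delta u+u=0$ is tested against $\phi^2(u+T\tanh u)$ in place of $\phi^2u$, where the constant $T$ is matched to the scale of the cutoff $\phi$. Nonlinear test functions are, of course, a classical tool for removing singularities, see \cite{Ser}.

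For the Weyl law we follow the usual plan, used in \cite{JMMV} and \cite{MR}, of showing that a small neighbourhood of the singular set carries few eigenvalues. In \cite{JMMV} this is done by a dyadic decomposition and a Hardy inequality. We observe that Courant's subdivision into equal boxes \cite[Ch.~VI]{CH} works all the way to the divisors, because the model volume density is monotone in each coordinate.

The only fact about $g_{\WP}$ which we use is Masur's comparison with a product of cusps \cite{Mas}, recalled in \S2. We prove essential self-adjointness in \S3, and discreteness and the Weyl law in \S4. The arguments also cover the more general crossing cusp-edge metrics of \cite{JMMV}.

\section{The Weil-Petersson metric near the divisors}

Let $p\in\Mb_\gamma$ be a stable curve with $\ell\ge0$ nodes. A neighbourhood of $p$ is the quotient by a finite group of a neighbourhood of the origin in $\CC^\ell\times\RR^{n-2\ell}$. The coordinates $(t,y)$ consist of the plumbing parameters $t_i$ of the nodes and coordinates $y$ along the stratum, and $\M_\gamma$ corresponds to $t_1\cdots t_\ell\neq0$. Put $\rho_i=(-\log|t_i|)^{-1/2}$ and $\theta_i=\arg t_i$. Masur's estimate \cite{Mas} says that near the origin the lift of $g_{\WP}$ lies between two positive constant multiples of
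\begin{equation}\label{model}
g_0=\sum_{i=1}^\ell\bigl(d\rho_i^2+\rho_i^{2k_i}\,d\theta_i^2\bigr)+|dy|^2,
\end{equation}
with every $k_i=3$. A sharper statement, in these coordinates, is \cite[Corollary~4]{Wol}.

We retain only this structure. Call a smooth Riemannian $n$-orbifold $(\M,g)$ a \emph{crossing cusp-edge space} if it is a dense open subset of a compact Hausdorff space $\Mb$, and for each $p\in\Mb$ there is a map $\Phi:W\to\Mb$ with the following properties.
\begin{enumerate}
\item[(i)] $W$ is an open neighbourhood of $0$ in $\CC^\ell\times\RR^{n-2\ell}$ for some $\ell\ge0$, $\Phi(0)=p$, and $\Phi$ identifies the quotient of $W$ by a finite group with an open subset of $\Mb$.
\item[(ii)] In polar coordinates $(\rho_i,\theta_i)$ on the factors $\CC$, the set $\Phi^{-1}(\M)$ is the part of $W$ where all $\rho_i>0$. On this set $\Phi$ is an orbifold chart, and $C^{-1}g_0\le\Phi^*g\le Cg_0$ for some $C$ and some exponents $k_i\ge3$.
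\end{enumerate}
Thus $(\M_\gamma,g_{\WP})$ is a crossing cusp-edge space.

Let $B_R=\{\rho_i\le R,\ |y_j|\le R\text{ for all }i,j\}$. A dilation of $\rho$ and $y$ affects only the constant in (ii), so we may assume that $B_2\subset W$. By compactness we can fix finitely many charts $\Phi_1,\dots,\Phi_A$ such that the sets $\Phi_a(B_1)$ cover $\Mb$. In each of them the volume form is comparable to
\[
w\,d\rho\,d\theta\,dy,\qquad w=\rho_1^{k_1}\cdots\rho_\ell^{k_\ell}.
\]
In particular $\M$ has finite volume. Below, $c$ and $C$ denote positive constants depending only on the space and these charts.

\begin{lem}\label{tube}
On a crossing cusp-edge space there is a $1$-Lipschitz function $r:\M\to(0,\infty)$ such that, for all small $\ep>0$,
\begin{equation}\label{vol}
\{r\ge\ep\}\ \text{is compact}\qquad\text{and}\qquad \Vol\{r<\ep\}\le C\ep^4 .
\end{equation}
\end{lem}

\begin{proof}
Let $r(p)$ be the infimum of the lengths of paths in $\M$ which start at $p$ and leave every compact set, or $1$ if that is smaller. This function is $1$-Lipschitz. Suppose $p=\Phi_a(q)\in\M$ with $q\in B_1$, and put $\mu=\min(1,\rho_1(q),\dots,\rho_\ell(q))$. Decreasing one $\rho_i$ to zero shows that $r(p)\le C\mu$. On the other hand, if a path from $p$ has length less than $c\mu$, with $c$ small, then along a lift starting at $q$ each $\rho_i$ and $y_j$ changes by less than $\mu/2$. The lift therefore stays in a compact subset of $B_2\cap\Phi_a^{-1}(\M)$. Hence
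\[
c\mu\le r(p)\le C\mu .
\]
The closed set $\{r\ge\ep\}$ is thus covered by the compact sets $\Phi_a(B_1\cap\{\mu\ge\ep/C\})\subset\M$. The volume bound follows from $\int_0^{\ep/c}\rho^{k}\,d\rho\le C\ep^4$ for $k\ge3$ and $\ep<c$.
\end{proof}

\section{Essential self-adjointness}

By Lemma~\ref{tube}, the first assertion of Theorem~\ref{main} is a special case of the following criterion.

\begin{thm}\label{esa}
Let $\M$ be any Riemannian orbifold with a $1$-Lipschitz function $r:\M\to(0,\infty)$ satisfying \eqref{vol} for all small $\ep$. Then $\Delta$ is essentially self-adjoint on $\Co(\M)$.
\end{thm}

\begin{proof}
Since $\Delta$ is symmetric and nonnegative, it suffices to show that $(\Delta+1)\Co(\M)$ is dense in $L^2$ \cite[Theorem~X.26]{RS}. Let $u\in L^2$ be orthogonal to this space; we may take $u$ real. By elliptic regularity in the orbifold charts, $u$ is smooth and $\Delta u+u=0$. We must show that $u=0$.

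For $T>0$ let $h(s)=s+T\tanh s$. Then
\[
h'(s)\ge1,\qquad s\,h(s)\ge T s\tanh s\ge0,\qquad h(s)^2\le 2s^2+2T^2 .
\]
Let $\phi$ be a real Lipschitz function of compact support. Multiply the equation by $\phi^2h(u)$, integrate by parts, and complete the square using $h'\ge1$:
\begin{align*}
\int\phi^2u\,h(u)
&=-\int\phi^2h'(u)|\nabla u|^2-2\int\phi\,h(u)\langle\nabla u,\nabla\phi\rangle\\
&\le\int h(u)^2|\nabla\phi|^2 .
\end{align*}
Dividing by $T$, we obtain
\begin{equation}\label{cacc}
\int\phi^2\,u\tanh u\le\frac2T\int u^2|\nabla\phi|^2+2T\int|\nabla\phi|^2 .
\end{equation}

Now take $\phi=\min\bigl(1,(r/\ep-1)_+\bigr)$. This function is supported in the compact set $\{r\ge\ep\}$, equals $1$ where $r\ge2\ep$, and satisfies $|\nabla\phi|\le1/\ep$. Fix $\delta>0$ and take $T=\delta/\ep^2$. Then \eqref{cacc} gives
\[
\int_{\{r\ge2\ep\}}u\tanh u\le\frac2\delta\int_{\{r<2\ep\}}u^2+2\delta\,\frac{\Vol\{r<2\ep\}}{\ep^4}.
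\]
As $\ep\to0$, the first term on the right tends to zero because $u\in L^2$, while the second is at most $C\delta$ by \eqref{vol}. Thus $\int_\M u\tanh u\le C\delta$ for every $\delta>0$, and so $u=0$.
\end{proof}

\begin{rem}
The exponent $4$ cannot be lowered. For $1\le k<3$, the $\ep$-neighbourhood of the tip of $d\rho^2+\rho^{2k}d\theta^2$ has area of order $\ep^{k+1}$, and the Laplacian requires a boundary condition there \cite{BP}.
\end{rem}

\section{Discreteness and the Weyl law}

Write $c_n=\omega_n/(2\pi)^n$. We shall use Weyl's classical theorem \cite{Cha}: if $\Omega$ is a relatively compact open set with smooth boundary in a Riemannian $n$-manifold, then the number of its Dirichlet eigenvalues below $\lambda$ is
\begin{equation}\label{classical}
c_n\Vol(\Omega)\,\lambda^{n/2}+o(\lambda^{n/2}).
\end{equation}
The next result completes the proof of Theorem~\ref{main}.

\begin{thm}\label{weyl}
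On a crossing cusp-edge space $\M$, the closure of $\Delta$ has discrete spectrum, and $N(\lambda)=c_n\Vol(\M)\lambda^{n/2}+o(\lambda^{n/2})$.
\end{thm}

For an open set $U\subset\M$, let $N_U(\lambda)\in[0,\infty]$ be the least codimension of a linear subspace of $\Co(U)$ on which
\[
\|\nabla u\|^2\ge\lambda\|u\|^2 .
\]
This number increases with $U$. By the min-max principle \cite[\S XIII.1]{RS}, it is the rank of the spectral projection onto $[0,\lambda)$ for the Friedrichs extension of $\Delta|_{\Co(U)}$. For $U=\Omega$ as above it is therefore given by \eqref{classical}. For $U=\M$ the Friedrichs extension is the closure of $\Delta$, by Theorem~\ref{esa}. So if $N_\M(\lambda)$ is finite for all large $\lambda$, then the spectrum is discrete and $N=N_\M$.

\subsection{A Poincar\'e inequality}
We write $\partial f$ for the Euclidean gradient of $f$.

\begin{lem}\label{poincare}
Let $R\subset\RR^n$ be a product of compact intervals of length at most $s$. Let $w(x)=w_1(x_1)\cdots w_n(x_n)$, where each $w_i$ is continuous, nondecreasing, and positive in the interior of its interval. If $f\in\mathcal C^1(R)$ and $\int_Rfw\,dx=0$, then
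\[
\int_R|f|^2w\,dx\le s^2\int_R|\partial f|^2w\,dx .
\]
\end{lem}

\begin{proof}
For any $\mathcal C^1$ function $v$ on the $i$th interval $[\alpha,\beta]$, the Cauchy-Schwarz inequality and the monotonicity of $w_i$ give
\[
|v(t)-v(\beta)|^2w_i(t)\le s\,w_i(t)\int_t^\beta|v'|^2\le s\int_\alpha^\beta|v'|^2w_i .
\]
Integrate in $t$. Replacing $v(\beta)$ by the weighted mean of $v$ can only decrease the left side. Hence, if $P_i$ denotes weighted averaging in the variable $x_i$, then $\|(1-P_i)f\|\le s\|\partial_if\|$ in $L^2(R,w\,dx)$.

The rest is the standard tensorization of variance. The $P_i$ are commuting orthogonal projections, so $1-P_1\cdots P_n\le\sum_i(1-P_i)$. Since $P_1\cdots P_nf=0$, we get $\|f\|^2\le\sum_i\|(1-P_i)f\|^2\le s^2\|\partial f\|^2$.
\end{proof}

\subsection{Counting eigenvalues}
We treat the divisors and the interior orbifold points together.

\begin{lem}\label{thin}
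For each $\ep>0$ there is a compact set $K\subset\M_{\reg}$ such that $N_{\M\setminus K}(\lambda)\le C\ep\lambda^{n/2}$ for all large $\lambda$, with $C$ independent of $\ep$.
\end{lem}

\begin{proof}
Using $x=(\rho,\theta,y)$ as coordinates, regard $\Phi_a|_{B_1}$ as a map on the Euclidean box $Q_a=[0,1]^\ell\times[0,2\pi]^\ell\times[-1,1]^{n-2\ell}$, with weight $w_a=\prod\rho_i^{k_i}$. For $u\in\Co(\M)$, the function $u_a=u\circ\Phi_a$ vanishes near the faces $\rho_i=0$ and is smooth on $Q_a$. We have
\begin{equation}\label{compare}
\|u\|^2\le C\sum_a\int_{Q_a}|u_a|^2w_a\,dx,\qquad
\sum_a\int_{Q_a}|\partial u_a|^2w_a\,dx\le C\|\nabla u\|^2 .
\end{equation}
The first inequality holds because the charts cover $\M$. The second holds because they have bounded multiplicity, and because $g_0\le|dx|^2$ on $Q_a$, so that $|\partial u_a|\le|du_a|_{g_0}$.

The set $Z_a=Q_a\setminus\Phi_a^{-1}(\M_{\reg})$ is compact and has Lebesgue measure zero. We can therefore choose $\tau>0$ so that, for every $a$, the $2\tau$-neighbourhood of $Z_a$ occupies at most a fraction $\ep$ of the Lebesgue measure of $Q_a$. Let $K_a$ be the set of points of $Q_a$ at Euclidean distance at least $\tau$ from $Z_a$. Then $K=\bigcup_a\Phi_a(K_a)$ is a compact subset of $\M_{\reg}$.

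Divide each side of $Q_a$ into $m$ equal parts, producing $m^n$ congruent cells. For large $m$ these have diameter less than $\tau$. A cell not contained in $K_a$ then lies within $2\tau$ of $Z_a$, so there are at most $\ep m^n$ such cells. On $u\in\Co(\M\setminus K)$ impose the conditions $\int_Ru_aw_a\,dx=0$, for all $a$ and all such cells $R$. These are at most $A\ep m^n$ linear conditions. On all other cells $u_a$ vanishes identically. Thus Lemma~\ref{poincare} applies on every cell, with $s=2\pi/m$, and \eqref{compare} yields
\[
\|u\|^2\le C_1m^{-2}\|\nabla u\|^2,
\]
where $C_1$ is independent of $\ep$ and $m$. Now take $m=\lceil\sqrt{C_1\lambda}\,\rceil$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{weyl}]
Given $\ep>0$, take $K$ from Lemma~\ref{thin}. Choose a smoothly bounded open set $\Omega$, relatively compact in $\M_{\reg}$, with $K\subset\Omega$ and $\Vol(\Omega)\ge\Vol(\M)-\ep$. Choose a real $f\in\Co(\Omega)$ equal to $\pi/2$ near $K$, and put $b=\max|\nabla f|^2$.

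For $u\in\Co(\M)$, set $v_1=u\sin f\in\Co(\Omega)$ and $v_2=u\cos f\in\Co(\M\setminus K)$. Differentiating gives the familiar IMS localization identities
\[
|v_1|^2+|v_2|^2=|u|^2,\qquad
|\nabla v_1|^2+|\nabla v_2|^2=|\nabla u|^2+|\nabla f|^2|u|^2 .
\]
Hence $\|\nabla u\|^2\ge\lambda\|u\|^2$ whenever $\|\nabla v_j\|^2\ge(\lambda+b)\|v_j\|^2$ for $j=1,2$. Since $v_1$ and $v_2$ depend linearly on $u$, it follows that
\[
N_\Omega(\lambda)\le N_\M(\lambda)\le N_\Omega(\lambda+b)+N_{\M\setminus K}(\lambda+b).
\]
The right side is finite for all large $\lambda$, so the spectrum is discrete. Moreover, \eqref{classical} and Lemma~\ref{thin} give
\[
c_n(\Vol(\M)-\ep)\le\liminf_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{n/2}}
\le\limsup_{\lambda\to\infty}\frac{N(\lambda)}{\lambda^{n/2}}\le c_n\Vol(\M)+C\ep .
\]
Letting $\ep\to0$ proves the theorem.
\end{proof}

\end{document}
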